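\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem 1.1}
\newtheorem*{theoremB}{Theorem 1.2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[A quantum Kruskal--Katona theorem]{Constrained Minimum Output Entropy for Fermions via a Quantum Kruskal--Katona Theorem}
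\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the constrained minimum output entropy problem for the loss of fermions, with any number of modes and arbitrarily entangled inputs. Our first result is a quantum Kruskal--Katona theorem: if a mixed state of $d$ fermions has von Neumann entropy $\log\binom td$, then any $k$ of them have entropy at least $\log\binom tk$. We also find all cases of equality. Our second result is that thermal states minimize the output entropy of the multimode fermionic attenuator among physical states of given entropy, and a refinement of it determines the capacity region of the fermionic beam splitter as a broadcast channel. The proofs carry the mixture argument of Chao and Yu over to operators. Their one-step inequality is false for quantum states, but it holds again once the steps are multiplied in complementary pairs.
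\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a question from information theory. Given a noisy channel and the entropy of its input, how small can the entropy of the output be? This is called the \emph{constrained minimum output entropy problem}. For $n$ independent uses of a classical channel, the chain rule reduces it to a single use. This gives Mrs.\ Gerber's lemma of Wyner and Ziv \cite{WZ73} and its extension by Witsenhausen and Wyner \cite{WW75}, which supply converse theorems for degraded broadcast channels. For quantum channels the reduction breaks down, because the input may be entangled across the $n$ uses. The best-known instance is the conjecture of Guha, Shapiro and Erkmen \cite{GSE07} that thermal states are optimal for $n$ bosonic modes subject to loss, whose one-mode case was proved by De Palma, Trevisan and Giovannetti \cite{DTG17}.

This paper treats the corresponding problem for fermions. We have not seen it formally stated as a conjecture, and we know of no earlier solution. For fermionic channels, Bravyi \cite{Bra05} computed the unconstrained minimum output entropy of certain noisy channels over Gaussian inputs, and Greplov\'a and Giedke \cite{GG18} characterized the degradable Gaussian channels.

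When the number of particles is fixed, the fermionic problem turns out to be a Kruskal--Katona-type problem. Let $V=\CC^n$, with standard basis $e_1,\dots,e_n$. A state of $d$ fermions is a density matrix $\rho$ on the space $\Lambda^dV\subseteq V^{\otimes d}$ of antisymmetric tensors. If all but $k$ particles are lost, what remains is the marginal $\rho_k$ on $k$ tensor factors. We write $H$ for the von Neumann entropy, and all logarithms are in base $2$.

\begin{theorem}\label{thm:KK}
Let $\rho$ be a state on $\Lambda^dV$, and let $t\geq d$ be the real number with $H(\rho)=\log\binom td$. Then
\[H(\rho_k)\geq\log\binom tk\qquad\text{for all }1\leq k<d.\]
Equality holds for some such $k$ if and only if $t$ is an integer and $\rho$ is the maximally mixed state on $\Lambda^dV'$ for a $t$-dimensional subspace $V'\subseteq V$.
\end{theorem}

To see the connection with set systems, note that $\Lambda^dV$ has an orthonormal basis of wedge products $e_S=e_{i_1}\wedge\dots\wedge e_{i_d}$, where $S=\{i_1<\dots<i_d\}\subseteq[n]$. If $\rho$ is the uniform mixture of the $e_S$ over a family of $d$-sets, then $\rho_{d-1}$ is a probability distribution on the shadow of the family. So Theorem~\ref{thm:KK} contains Lov\'asz's form of the Kruskal--Katona theorem.

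Two cases of the inequality were available before. For states that are diagonal in the basis $(e_S)$, it comes out of the entropy proof of the Kruskal--Katona theorem by Chao and Yu \cite{CY24}, on which our argument is built. For general states, Carlen, Lieb and Reuvers \cite[Section 2]{CLR16} proved the case $(d,k)=(2,1)$.

Other related work concerns pure states, which form the endpoint $t=d$. There the theorem reads $H(\rho_k)\geq\log\binom dk$, as conjectured in \cite{CLR16} for $k=2$ and in \cite{Reu18} for all $k$. Christiansen \cite{Chr24} ($k=2$) and Visconti \cite{Vis25} (all $k$) obtained $k\log d-O_k(1)$, and Lemm \cite{Lem24} showed that $H(\rho_k)$ is concave in $k$. Our subject is the dependence on $t$, which bounds for pure states do not detect, and which the next results need.

We now let the number of particles vary. A state on $n$ modes is a density matrix on the Fock space $\cF(V)=\bigoplus_{d=0}^n\Lambda^dV$. It is \emph{even} if it commutes with the parity of the particle number, as all physical states of fermions do. The \emph{attenuator} $\Phi_\eta$ mixes each mode with an empty mode at a beam splitter of transmissivity $\eta$, so that each particle survives with probability $\eta$. A formula is given in Section~\ref{sec:attenuator}. Let $h$ be the binary entropy function.

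\begin{theorem}\label{thm:attenuator}
Let $0<\eta\leq1$, and let $\rho$ be an even state on $n$ modes with mean particle number $N>0$. Let $M\geq N$ be the real number with $H(\rho)=Mh(N/M)$. Then
\[H(\Phi_\eta(\rho))\geq Mh(\eta N/M).\]
\end{theorem}

The bound is attained whenever $M$ is an integer: fill each of $M$ modes independently with probability $N/M$, and leave the others empty.

Dropping the constraint on $N$ gives the fermionic counterpart of the Guha--Shapiro--Erkmen conjecture, which is the case $\nu=0$ of the next statement. The \emph{thermal state} $\tau_p$ fills each of the $n$ modes independently with probability $p$, and $\Phi_{\eta,\nu}$ is the attenuator in which the empty modes are replaced by $\tau_\nu$.

\begin{corollary}\label{cor:thermal}
Let $0<\eta\leq 1$ and $0\leq\nu\leq p\leq1/2$. Every even state $\rho$ on $n$ modes with $H(\rho)=nh(p)$ satisfies
\[H(\Phi_{\eta,\nu}(\rho))\geq nh\bigl(\eta p+(1-\eta)\nu\bigr),\]
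and $\rho=\tau_p$ attains equality.
\end{corollary}

The bosonic conjecture was made in order to find the capacity region of a broadcast channel, and we can do the same for fermions. A sender encodes two independent uniform messages in an even state $\rho$ on $n$ modes and passes it through a beam splitter. The first receiver must decode the first message from $\Phi_\eta(\rho)$, and the second receiver must decode the second from $\Phi_{1-\eta}(\rho)$. The \emph{capacity region} is the closure of the set of rate pairs, in bits per mode, for which the average error probabilities can tend to zero as $n\to\infty$.

\begin{theorem}\label{thm:broadcast}
For $1/2\leq\eta<1$, the capacity region consists of the nonnegative pairs $(R_1,R_2)$ such that
\[R_1\leq\theta\bigl(h(\eta p)-ph(\eta)\bigr),\qquad R_2\leq h\bigl((1-\eta)\theta p\bigr)-\theta h\bigl((1-\eta)p\bigr)\]
for some $\theta,p\in[0,1]$.
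\end{theorem}

This is the region of the classical broadcast Z-channel, found by Xie, Griot, Vila Casado and Wesel \cite{XGVW08}. Thus entangled codewords give no advantage over the basis states $e_S$.

Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:KK} recalls the argument of Chao and Yu, explains where it fails for quantum states, and proves Theorem~\ref{thm:KK}. The three results on the attenuator are derived in Section~\ref{sec:attenuator}, and Section~\ref{sec:open} lists some questions that we could not answer.

\section{Preliminaries}\label{sec:prelim}

All Hilbert spaces are finite-dimensional, and inner products are linear in the second argument. For linear maps, $\ip XY=\tr X^*Y$ and $\norm X$ denote the Hilbert--Schmidt inner product and norm. The facts about entropy below can be found in \cite{Wil17}.

\begin{definition}
A \emph{state} is a positive semidefinite operator $\rho$ of trace one. Its \emph{entropy} is $H(\rho)=-\tr\rho\log\rho$. If the support of a state $\tau$ contains that of $\rho$, their \emph{relative entropy} is $D(\rho\|\tau)=-H(\rho)-\tr\rho\log\tau$.
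\end{definition}

\begin{proposition}\label{prop:entropy}
Entropy is concave, and additive on tensor products. Moreover:
\begin{enumerate}[(a)]
\item $D(\rho\|\tau)\geq0$, with equality only if $\rho=\tau$. In particular, on a space of dimension $m$ we have $H(\rho)\leq\log m$, with equality only for the maximally mixed state.
\item Let $P_1,\dots,P_m$ be orthogonal projections that sum to the identity, and write the \emph{pinching} $\rho'=\sum_iP_i\rho P_i$ as $\bigoplus_i\pi_i\rho^{(i)}$, where the $\rho^{(i)}$ are states. Then
\[H(\rho)\leq H(\rho')\leq H(\rho)+\log m\qquad\text{and}\qquad H(\rho')\leq\sum_i\pi_iH(\rho^{(i)})+\log m.\]
\end{enumerate}
\end{proposition}

We write $X\leq Y$ if $Y-X$ is positive semidefinite. The logarithm is monotone and concave for this order \cite[Chapter V]{Bha97}.

\begin{proposition}\label{prop:log}
Let $X,Y$ be positive definite. If $X\leq Y$, then $\log X\leq\log Y$. For $0\leq q\leq1$ we always have $\log(qX+(1-q)Y)\geq q\log X+(1-q)\log Y$.
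\end{proposition}

The last tool is the eigenvalue bound behind Lov\'asz's proof of the Erd\H os--Ko--Rado theorem. The \emph{Kneser graph} has the $r$-subsets of an $m$-set as vertices, and two of them are adjacent if they are disjoint.

\begin{theorem}[Lov\'asz \cite{Lov79}]\label{thm:Kneser}
For $1\leq r\leq m/2$, the least eigenvalue of the Kneser graph is $-r/(m-r)$ times its degree.
\end{theorem}

We will apply it in the following form.

\begin{corollary}\label{cor:Kneser}
Let the permutations of an $m$-set act unitarily on a Hilbert space, and let $\Pi$ be the average of these unitaries. Let $A$ be an $r$-subset, let $x$ be a vector fixed by every permutation that preserves $A$, and let $\pi$ be a permutation with $\pi(A)\cap A=\emptyset$. Then $\ip x{\pi x}$ is real, and
\[m\norm{\Pi x}^2\leq r\norm x^2+(m-r)\ip x{\pi x}.\]
\end{corollary}

\begin{proof}
If $r=0$, then $x$ is invariant and equality holds. Otherwise, for each $r$-set $S$ put $x_S=gx$, where $g$ is any permutation with $g(A)=S$. This is well defined, and $\Pi x$ is the mean of these $L=\binom mr$ vectors. Permutations act transitively on ordered pairs of disjoint $r$-sets, so $\ip{x_S}{x_{S'}}=\ip x{\pi x}$ for all such pairs. Exchanging $S$ and $S'$ shows that this number is real.

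Let $K$ be the adjacency matrix of the Kneser graph divided by its degree. By Theorem~\ref{thm:Kneser}, the matrix $rI+(m-r)K-(m/L)\mathbf 1\mathbf 1^{\mathsf T}$ is positive semidefinite. Pair it with the Gram matrix of the $x_S$ and divide by $L$.
\end{proof}

\section{A quantum Kruskal--Katona theorem}\label{sec:KK}

We repeat the statement that this section proves.

\begin{theoremA}
Let $\rho$ be a state on $\Lambda^dV$, and let $t\geq d$ be the real number with $H(\rho)=\log\binom td$. Then $H(\rho_k)\geq\log\binom tk$ for all $1\leq k<d$. Equality holds for some such $k$ if and only if $t$ is an integer and $\rho$ is the maximally mixed state on $\Lambda^dV'$ for a $t$-dimensional subspace $V'\subseteq V$.
\end{theoremA}

Any proof has to use the signs in $\Lambda^dV$, and not only the fact that two fermions never share a mode. Indeed, consider the normalized sum of all $e_{i_1}\otimes\dots\otimes e_{i_d}$ with distinct indices, taken without signs. For fixed $d$, its squared overlap with a product vector is $1-O(1/n)$, so the entropies of all its marginals tend to zero as $n\to\infty$.

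Let us describe the plan. With the convention $H(\rho_0)=0$, put
\[r_j=j\cdot2^{H(\rho_j)-H(\rho_{j-1})},\qquad\text{so that}\qquad r_1r_2\cdots r_d=t(t-1)\cdots(t-d+1).\]
A diagonal state is a random $d$-set. If $X_1,\dots,X_d$ are its elements in random order, then $r_j=2^{H(X_j\mid X_1,\dots,X_{j-1})}$. Chao and Yu \cite[Section 4.1]{CY24} toss a biased coin to choose between $X_j$ and $X_{j+1}$, and optimize the bias to get $r_j\geq r_{j+1}+1$. Hence $r_j\geq r_d+d-j$. This forces $r_d\leq t-d+1$, which is the case $k=d-1$ of the theorem.

For quantum states, even $r_j\geq1$ can fail. Let $\omega=m^{-1/2}\sum_{i=1}^me_{2i-1}\wedge e_{2i}$, let $\omega'$ be a copy of $\omega$ on $2m$ further modes, and let $\rho$ be the pure state $\omega\wedge\omega'$. Then $H(\rho_3)=H(\rho_1)=\log(4m)$. On the other hand, $\rho_2$ has a maximally mixed block of dimension $4m^2$ and weight $2/3$, so $H(\rho_2)\geq\frac23\log(4m^2)$. Therefore $r_3=O(m^{-1/3})$.

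In this example, $r_1=4m$ more than compensates for $r_3$. We will show that such compensation always occurs:
\begin{equation}\label{eq:pair}
r_j\,r_{d-j}\geq(r_d+d-j)(r_d+j)\qquad\text{for }1\leq j\leq d-1.
\end{equation}
This is enough, since only the product of the $r_j$ matters. To prove it, we express each $r_j$ through geometric means of operators on one common space, and we toss the coin there.

\subsection{The mixture bound for operators}

Fix a state $\sigma$. For a positive semidefinite operator $X$ on the same space, define
\[G(X)=\lim_{\varepsilon\downarrow0}2^{\tr\sigma\log(X+\varepsilon I)}.\]
For pure $\sigma$, this is the normalized determinant of Fujii and Seo \cite{FS98}. Clearly $G(cX)=cG(X)$ for $c>0$, and $G$ is monotone by Proposition~\ref{prop:log}. Part (a) of the next lemma is a form of Minkowski's determinant inequality. It takes the place of the mixture bound \cite[Lemma 4.5]{CY24}, and the bias is chosen in the same way.

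\begin{lemma}\label{lem:mixture}
Let $X,Y$ be positive semidefinite.
\begin{enumerate}[(a)]
\item $G(X+Y)\geq G(X)+G(Y)$.
\item If $P$ is an orthogonal projection with $P\sigma=\sigma$, then $G(X)\leq G(PXP)$. Equality holds if $X$ commutes with $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we may add $\varepsilon I$ to $X$ and $Y$, and so assume that both are positive definite. For $0<q<1$, view $X+Y$ as the mixture of $X/q$ and $Y/(1-q)$ with weights $q$ and $1-q$. Proposition~\ref{prop:log} gives
\[\log G(X+Y)\geq q\log G(X)+(1-q)\log G(Y)+h(q).\]
For $q=G(X)/(G(X)+G(Y))$, the right side is $\log(G(X)+G(Y))$.

If $X$ commutes with $P$, then $\log(X+\varepsilon I)$ and $\log(PXP+\varepsilon I)$ agree on the range of $P$, which gives the equality in (b). In general, put $U=2P-I$ and $X'=(X+UXU)/2$. Then $X'$ commutes with $P$ and $PX'P=PXP$. Since $U\sigma U=\sigma$, we have $G(UXU)=G(X)$. So (a) yields $G(PXP)=G(X')\geq G(X)$.
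\end{proof}

\subsection{Operators for conditional entropy}

Let $d\geq2$, and label the tensor factors $V_0,V_1,\dots,V_{d-1}$. For a set $A$ of labels, let $V_A=\bigotimes_{i\in A}V_i$. Throughout, a permutation of the labels acts by permuting the factors \emph{and multiplying by its sign}, so the antisymmetric tensors are the invariant ones. Let $P_A$ be the average of the permutations of $A$. We abbreviate $P=P_{[d-1]}$ and $P'=P_{\{0\}\cup[d-1]}$.

Choose a purification of $\rho$, that is, a Hilbert space $R$ and a unit vector $\psi\in\Lambda^dV\otimes R$ whose marginal on $V^{\otimes d}$ is $\rho$. Our common space is
\[\cK=V_{[d-1]}\otimes R,\]
and $\sigma$ is the marginal of $\psi\in V_0\otimes\cK$ on $\cK$. From now on, $G$ refers to this $\sigma$. Note that $\psi$ is fixed by all permutations, and that $\pi\sigma^{1/2}=\sigma^{1/2}$ for every permutation $\pi$ of $[d-1]$. In particular $P\sigma=\sigma$.

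\begin{definition}\label{def:T}
Let $B\subseteq[d-1]$ with $|B|=j-1$. Take a Schmidt decomposition
\[\psi=\sum_a\sqrt{\lambda_a}\,u_a\otimes w_a,\qquad\lambda_a>0,\]
with orthonormal vectors $u_a\in V_0\otimes V_B$ and orthonormal vectors $w_a\in V_{[d-1]\setminus B}\otimes R$. Let $(v_b)$ be an orthonormal basis of $V_B$ consisting of eigenvectors of $\rho_{j-1}$, with eigenvalues $\mu_b\geq0$. Define an operator $T_B$ on $\cK$ by
\[T_B(v_b\otimes w_a)=\frac{\lambda_a}{\lambda_a+\mu_b}\,v_b\otimes w_a,\]
and by $T_B=0$ on the orthogonal complement of these vectors. We write $T=T_{[d-1]}$.
\end{definition}

We have $0\leq T_B\leq I$. Also, $T$ commutes with $P$, because it is a function of $\rho_{d-1}\otimes I$ and of an operator acting on $R$ alone.

\begin{lemma}\label{lem:ratio}
If $|B|=j-1$, then $G(T_B)$ and $G(I-T_B)$ are positive, and
\[\frac{G(I-T_B)}{G(T_B)}=\frac{r_j}j.\]
\end{lemma}

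\begin{proof}
Put $\sigma_{ab}=\ip{v_b\otimes w_a}{\sigma(v_b\otimes w_a)}$. The marginal of $\sigma$ on $V_B$ is $\rho_{j-1}$, and its marginal on the remaining factors is $\sum_a\lambda_aw_aw_a^*$. Hence $\sigma$ is supported on the span of the $v_b\otimes w_a$ with $\mu_b>0$, which gives the positivity. Moreover $\sum_b\sigma_{ab}=\lambda_a$ and $\sum_a\sigma_{ab}=\mu_b$. The $\lambda_a$ are the nonzero eigenvalues of $\rho_j$, so
\[\log\frac{G(I-T_B)}{G(T_B)}=\sum_{a,b:\,\mu_b>0}\sigma_{ab}\log\frac{\mu_b}{\lambda_a}=H(\rho_j)-H(\rho_{j-1}).\qedhere\]
\end{proof}

To compare different sets $B$, we use a variational formula of the kind that appears in the work of Kosaki \cite{Kos86} and Petz \cite{Pet86} on relative entropy. Call a linear map $Y\colon V_0\otimes\cK\to\cK$ \emph{$B$-local} if it is the tensor product of a map $V_0\otimes V_B\to V_B$ with the identity on all other factors, including $R$. Put
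\[Q(Y)=\norm{Y\psi}^2+\norm{Y^*\sigma^{1/2}}^2.\]

\begin{lemma}\label{lem:variational}
For every $\xi\in\cK$,
\[\ip\xi{T_B\xi}=\max\bigl\{2\re\ip\xi{Y\psi}-Q(Y):Y\text{ is $B$-local}\bigr\}.\]
\end{lemma}

\begin{proof}
Regard $Y$ as a map $V_0\otimes V_B\to V_B$, and put $y_{ab}=\ip{v_b}{Yu_a}$ and $\xi_{ab}=\ip{v_b\otimes w_a}\xi$. Then $Y\psi=\sum_{a,b}\sqrt{\lambda_a}\,y_{ab}\,v_b\otimes w_a$. Also,
\[\norm{Y^*\sigma^{1/2}}^2=\sum_b\mu_b\norm{Y^*v_b}^2\geq\sum_{a,b}\mu_b|y_{ab}|^2,\]
with equality when $Y$ vanishes on the orthogonal complement of the $u_a$. The maximum is therefore
\[\sum_{a,b}\max_{y\in\CC}\Bigl(2\sqrt{\lambda_a}\re(\overline{\xi_{ab}}\,y)-(\lambda_a+\mu_b)|y|^2\Bigr)=\sum_{a,b}\frac{\lambda_a}{\lambda_a+\mu_b}|\xi_{ab}|^2.\qedhere\]
\end{proof}

\subsection{Two inequalities from antisymmetry}

The fermionic sign enters through the following identity, which makes the cross terms in the two halves of $Q$ cancel. It is related to the use of anticommutators of odd operators by Bell \cite{Bel62} and Christiansen \cite{Chr24}.

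\begin{lemma}\label{lem:exchange}
Let $B,C,\{s\}$ be disjoint subsets of $[d-1]$, and let $F$ be the signed action of the transposition of $0$ and $s$. If $Y$ is $B$-local and $Z$ is $C$-local, then
\[\ip{Y^*\sigma^{1/2}}{FZ^*\sigma^{1/2}}=-\ip{Z\psi}{Y\psi}.\]
\end{lemma}

\begin{proof}
Write $Y=\sum_ie_i^*\otimes Y_i$ and $Z=\sum_le_l^*\otimes Z_l$, where $Y_i$ acts on $V_B$ and $Z_l$ acts on $V_C$. Let $E_{li}^{(0)}$ and $E_{li}^{(s)}$ be the matrix unit $e_le_i^*$ acting on $V_0$ and on $V_s$. Then $F=-\sum_{i,l}E^{(0)}_{il}E^{(s)}_{li}$. Operators on different factors commute, so
\[YFZ^*=-\sum_{i,l}E^{(s)}_{li}Z_l^*Y_i,\qquad Z^*Y=\sum_{i,l}E^{(0)}_{li}Z_l^*Y_i.\]
Thus $I_{V_0}\otimes YFZ^*=-FZ^*YF$. Since $F\psi=\psi$, we get $\tr(\sigma YFZ^*)=-\ip\psi{Z^*Y\psi}$, which is the stated identity.
\end{proof}

The first inequality plays the role that disjointness of supports plays in \cite{CY24}. With $I$ in place of $T$ on the right, it would be a form of the operator weak monotonicity of Lin, Kim and Hsieh \cite{LKH23}, which needs no symmetry. Having $T$ there is what lets the entropy of $\rho$ enter the bound.

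\begin{proposition}\label{prop:disjoint}
If $B,C\subseteq[d-1]$ are disjoint and $B\cup C\neq[d-1]$, then $T_B+T_C\leq T$.
\end{proposition}

\begin{proof}
Pick $s\in[d-1]\setminus(B\cup C)$, and let $F,Y,Z$ be as in Lemma~\ref{lem:exchange}. The map $W=Y+ZF$ is $[d-1]$-local, and
\[W\psi=Y\psi+Z\psi,\qquad W^*\sigma^{1/2}=Y^*\sigma^{1/2}+FZ^*\sigma^{1/2}.\]
By Lemma~\ref{lem:exchange}, $Q(W)=Q(Y)+Q(Z)$. Hence, for every $\xi\in\cK$,
\[\bigl(2\re\ip\xi{Y\psi}-Q(Y)\bigr)+\bigl(2\re\ip\xi{Z\psi}-Q(Z)\bigr)=2\re\ip\xi{W\psi}-Q(W)\leq\ip\xi{T\xi}.\]
Now maximize over $Y$ and $Z$, using Lemma~\ref{lem:variational}.
\end{proof}

The second inequality says that a set of at most half of the particles receives at most its proportional share of $T$.

\begin{proposition}\label{prop:share}
If $|B|=j-1$ with $1\leq j\leq d/2$, then $PT_BP\leq\frac jd\,PTP$.
\end{proposition}

\begin{proof}
Let $\xi\in\cK$ satisfy $P\xi=\xi$, and let $Y$ attain the maximum in Lemma~\ref{lem:variational}. Replacing $Y$ by $P_BYP_{\{0\}\cup B}$ preserves $\ip\xi{Y\psi}$ and does not increase either term of $Q(Y)$. So we may assume that $Y=P_BYP_{\{0\}\cup B}$. Put
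\[x=Y\psi,\qquad y=Y^*\sigma^{1/2}.\]
The vector $x$ is fixed by the permutations of $B$. Under left multiplication, $y$ is fixed by the permutations of $\{0\}\cup B$. Both are fixed by the permutations of $[d-1]\setminus B$, since these commute with $Y$ and $Y^*$ and fix $\psi$ and $\sigma^{1/2}$.

Since $2j-1\leq d-1$, there are a $(j-1)$-set $C$ and a label $s$ such that $B,C,\{s\}$ are disjoint subsets of $[d-1]$. Let $\pi$ be an involution that exchanges $B$ with $C$ and fixes all other labels, and let $F$ be the transposition of $0$ and $s$. Then $Z=\pi Y\pi$ is $C$-local, $Z\psi=\pi x$, and $Z^*\sigma^{1/2}=\pi y$.

Apply Corollary~\ref{cor:Kneser} to $x$ and the subset $B$ of $[d-1]$. It shows that $\kappa=\ip x{\pi x}$ is real and that
\begin{equation}\label{eq:x}
(d-1)\norm{Px}^2\leq(j-1)\norm x^2+(d-j)\kappa.
\end{equation}
Apply it again to $y$ and the subset $\{0\}\cup B$ of $\{0\}\cup[d-1]$, which $F\pi$ maps to the disjoint set $\{s\}\cup C$. By Lemma~\ref{lem:exchange} we have $\ip y{F\pi y}=-\kappa$, so
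\begin{equation}\label{eq:y}
d\norm{P'y}^2\leq j\norm y^2-(d-j)\kappa.
\end{equation}

The map $W=PYP'$ is $[d-1]$-local, with $W\psi=Px$ and $W^*\sigma^{1/2}=P'y$. Adding \eqref{eq:x}, \eqref{eq:y} and $\norm{Px}^2\leq\norm x^2$ gives $dQ(W)\leq jQ(Y)$. Since $\ip\xi{W\psi}=\ip\xi{Y\psi}$, we conclude that
\[\ip\xi{T_B\xi}\leq2\re\ip\xi{W\psi}-\frac djQ(W)\leq\frac jd\ip\xi{T\xi}.\]
The last step is Lemma~\ref{lem:variational} applied to the map $(d/j)W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:KK}}

We first combine the two propositions with the mixture bound.

\begin{claim}\label{claim:pair}
Inequality \eqref{eq:pair} holds. If it is an equality, then $r_j=r_d+d-j$ and $r_{d-j}=r_d+j$.
\end{claim}

\begin{proof}
By symmetry, assume $j\leq d/2$. Choose disjoint sets $B,C\subseteq[d-1]$ of sizes $j-1$ and $d-j-1$, and define the positive numbers
\[u=\frac{G(T_B)}{G(T)},\qquad v=\frac{G(T_C)}{G(T)},\qquad z=\frac{G(I-T)}{G(T)}=\frac{r_d}d.\]
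Proposition~\ref{prop:disjoint} can be written in three ways:
\[T\geq T_B+T_C,\qquad I-T_B\geq(I-T)+T_C,\qquad I-T_C\geq(I-T)+T_B.\]
Applying Lemma~\ref{lem:mixture}(a) to each of them and using Lemma~\ref{lem:ratio}, we obtain
\begin{equation}\label{eq:three}
u+v\leq1,\qquad\frac{r_j}j\geq\frac{z+v}u,\qquad\frac{r_{d-j}}{d-j}\geq\frac{z+u}v.
\end{equation}
Lemma~\ref{lem:mixture}(b) and Proposition~\ref{prop:share} give
\[G(T_B)\leq G(PT_BP)\leq\frac jdG(PTP)=\frac jdG(T),\]
so $u\leq j/d\leq1/2$. Therefore
\[\frac{r_jr_{d-j}}{j(d-j)}\geq\Bigl(1+\frac zu\Bigr)\Bigl(1+\frac zv\Bigr)\geq\Bigl(1+\frac zu\Bigr)\Bigl(1+\frac z{1-u}\Bigr)=1+\frac{z(1+z)}{u(1-u)}.\]
The last expression is strictly decreasing for $0<u\leq1/2$. At $u=j/d$ it equals $(1+r_d/j)(1+r_d/(d-j))$, and \eqref{eq:pair} follows.

Equality forces $u=j/d$, $v=1-j/d$, and equality throughout \eqref{eq:three}. These give the stated values of $r_j$ and $r_{d-j}$.
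\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KK}]
Multiply \eqref{eq:pair} over $j=1,\dots,d-1$, take the square root, and multiply by $r_d$. This gives
\begin{equation}\label{eq:product}
t(t-1)\cdots(t-d+1)=r_1\cdots r_d\geq r_d(r_d+1)\cdots(r_d+d-1).
\end{equation}
Hence $r_d\leq t-d+1$, and so
\[2^{H(\rho_{d-1})}=\frac d{r_d}\binom td\geq\binom t{d-1}.\]
For $1\leq k\leq d$, define $t_k\geq k$ by $H(\rho_k)=\log\binom{t_k}k$. We have just shown that $t_{d-1}\geq t_d$. Each $\rho_k$ is a state on $\Lambda^kV$, so the same argument gives $t_1\geq t_2\geq\dots\geq t_d=t$. This proves the inequality.

Suppose that equality holds for some $1\leq k<d$. Then $t_{d-1}=t$, so $r_d=t-d+1$ and \eqref{eq:product} is an equality. By Claim~\ref{claim:pair}, $r_j=t-j+1$ for every $j$. In particular, $H(\rho_1)=\log t$ and $H(\rho_2)=\log\binom t2$.

Let $V'$ be the support of $\rho_1$, so that each $\rho_j$ is supported on $\Lambda^jV'$. The restriction of $\rho_1\otimes\rho_1$ to $\Lambda^2V'$ has trace $(1-\tr\rho_1^2)/2$. As in \cite{CLR16}, we compare $\rho_2$ with this restriction. After normalizing it, Proposition~\ref{prop:entropy}(a) gives
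\[\log\binom t2\leq2\log t+\log\frac{1-\tr\rho_1^2}2,\]
that is, $\tr\rho_1^2\leq1/t$. By the weighted AM--GM inequality, $\tr\rho_1^2\geq2^{-H(\rho_1)}=1/t$, with equality only if all nonzero eigenvalues of $\rho_1$ coincide. Thus $\dim V'=t$. Now $H(\rho)=\log\dim\Lambda^dV'$, so $\rho$ is maximally mixed on $\Lambda^dV'$.

Conversely, the marginals of this state are maximally mixed on the spaces $\Lambda^kV'$, and they attain equality.
\end{proof}

\section{The fermionic attenuator}\label{sec:attenuator}

For $A\subseteq S\subseteq[n]$, let $\epsilon(A,S)$ be the sign with $e_S=\epsilon(A,S)\,e_A\wedge e_{S\setminus A}$. The beam splitter with an empty second input is the isometry $J\colon\cF(V)\to\cF(V)\otimes\cF(V)$ given by
\[Je_S=\sum_{A\subseteq S}\epsilon(A,S)\,\eta^{|A|/2}(1-\eta)^{|S\setminus A|/2}\,e_A\otimes e_{S\setminus A},\]
and $\Phi_\eta(\rho)$ is the marginal of $J\rho J^*$ on the first factor. We write $N(\rho)$ for the mean particle number. The following standard properties can be read off from the formula.
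\begin{enumerate}[(i)]
\item If $\rho$ is a state on $\Lambda^dV$, then $\Phi_\eta(\rho)=\bigoplus_k\binom dk\eta^k(1-\eta)^{d-k}\rho_k$.
\item $\Phi_\eta$ commutes with pinching by particle number, preserves evenness, and multiplies $N(\rho)$ by $\eta$. Also $\Phi_{\eta'}\circ\Phi_\eta=\Phi_{\eta'\eta}$ and $\Phi_\eta(\tau_p)=\tau_{\eta p}$.
\item If $\rho,\rho'$ are even states on disjoint sets of modes, then $\Phi_\eta(\rho\otimes\rho')=\Phi_\eta(\rho)\otimes\Phi_\eta(\rho')$.
\end{enumerate}
In (iii), the joint isometry differs from the tensor product of the two isometries by the sign $(-1)^{ab}$, where $a$ counts the particles lost from $\rho$ and $b$ counts those kept from $\rho'$. Since $\Phi_\eta(\rho')$ is block diagonal in the parity of $b$, the sign disappears when the lost particles are traced out.

We will also use that, for $0<p<1$,
\begin{equation}\label{eq:D}
\begin{split}
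D(\rho\|\tau_p)&=-H(\rho)+h'(p)N(\rho)-n\log(1-p)\\
&=nh(p)-H(\rho)+h'(p)\bigl(N(\rho)-np\bigr).
\end{split}
\end{equation}
Taking $p=N(\rho)/n$ shows that $H(\rho)\leq nh(N(\rho)/n)$. This bound is also true when $N(\rho)\in\{0,n\}$, as $\rho$ is then pure.

\subsection{Proof of Theorem~\ref{thm:attenuator}}

\begin{theoremB}
Let $0<\eta\leq1$, and let $\rho$ be an even state on $n$ modes with mean particle number $N>0$. Let $M\geq N$ be the real number with $H(\rho)=Mh(N/M)$. Then $H(\Phi_\eta(\rho))\geq Mh(\eta N/M)$.
\end{theoremB}

Evenness cannot be omitted. For the one-mode pure state $\sqrt{1-N}\,e_\emptyset+\sqrt N\,e_{\{1\}}$, the output has determinant $\eta(1-\eta)N^2$. Its entropy is $o(N)$ as $N\to0$, while the bound would be $Nh(\eta)$.

The proof applies Theorem~\ref{thm:KK} to a large tensor power of $\rho$, where measuring the particle number costs little entropy. To average over the outcomes we need a convexity property. The function $\varphi(y)=yh(1/y)$ has derivative $-\log(1-1/y)$, and it is an increasing bijection from $[1,\infty)$ to $[0,\infty)$. Define $f_\eta\colon[0,\infty)\to[0,\infty)$ by
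\[f_\eta(\varphi(y))=\eta\,\varphi(y/\eta)=yh(\eta/y).\]
Taking $y=M/N$ shows that the theorem is equivalent to
\begin{equation}\label{eq:f}
H(\Phi_\eta(\rho))\geq Nf_\eta\bigl(H(\rho)/N\bigr).
\end{equation}

\begin{lemma}\label{lem:convex}
The function $f_\eta$ is continuous and convex, and $f_\eta(0)=h(\eta)$. For $0<p<1$, its derivative at $h(p)/p$ is
\[c_\eta(p)=\frac{\log(1-\eta p)}{\log(1-p)}\in(0,\eta].\]
\end{lemma}

\begin{proof}
The value at zero and the formula for the derivative follow from the definition, with $y=1$ and $y=1/p$. Put $w=-\ln(1-p)$. The function $-\ln(1-\eta p)=-\ln(1-\eta+\eta e^{-w})$ is concave in $w$, and it has value $0$ and slope $\eta$ at $w=0$. So $c_\eta(p)$ is at most $\eta$ and is nonincreasing in $p$. Since $h(p)/p$ decreases with $p$, the derivative of $f_\eta$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attenuator}]
We start with an approximate form of \eqref{eq:f} for a fixed particle number. All implicit constants are absolute.

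\begin{claim}\label{claim:approx}
If $\omega$ is a state of $d\geq1$ fermions on $L$ modes, then
\[H(\Phi_\eta(\omega))\geq df_\eta\bigl(H(\omega)/d\bigr)-O(L^{3/4}).\]
\end{claim}

\begin{proof}
Write $H(\omega)=\log\binom td$, where $d\leq t\leq L$. For an integer $1\leq k\leq d$,
\[\log\binom tk=\sum_{i=1}^k\log\Bigl(1+\frac{t-k}i\Bigr),\qquad th(k/t)=\int_0^k\log\Bigl(1+\frac{t-k}x\Bigr)\,dx.\]
The integrand is nonnegative and nonincreasing, and it is at most $\log(t/x)$ on $(0,1]$. Hence
\begin{equation}\label{eq:binomial}
th(k/t)-\log(et)\leq\log\binom tk\leq th(k/t),
\end{equation}
and this is trivially true for $k=0$ as well.

Now let $k$ be binomial with parameters $d$ and $\eta$. Property (i), concavity of entropy, Theorem~\ref{thm:KK} and \eqref{eq:binomial} give
\[H(\Phi_\eta(\omega))\geq\EE\,H(\omega_k)\geq\EE\,th(k/t)-\log(eL).\]
Since $|h(a)-h(b)|\leq h(|a-b|)\leq2\sqrt{|a-b|}$ and $\EE|k-\eta d|\leq\sqrt d$, the right side is at least $th(\eta d/t)-O(L^{3/4})$. Finally, $th(\eta d/t)=df_\eta(\varphi(t/d))$, the function $f_\eta$ is increasing, and $d\varphi(t/d)=th(d/t)\geq H(\omega)$ by \eqref{eq:binomial}.
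\end{proof}

Consider $\rho^{\otimes m}$ on $L=mn$ modes, and write its pinching by particle number as $\bigoplus_{d=0}^L\pi_d\omega^{(d)}$. We have $\sum_d\pi_dd=mN$ and $H(\omega^{(0)})=0$. By Proposition~\ref{prop:entropy}(b),
\[\sum_d\pi_dH(\omega^{(d)})\geq mH(\rho)-\log(L+1).\]
Properties (ii) and (iii) and Proposition~\ref{prop:entropy} give
\[mH(\Phi_\eta(\rho))=H(\Phi_\eta(\rho^{\otimes m}))\geq\sum_d\pi_dH(\Phi_\eta(\omega^{(d)}))-\log(L+1).\]
Apply Claim~\ref{claim:approx} to each term with $d\geq1$, and then Jensen's inequality with the weights $\pi_dd/(mN)$. As $f_\eta$ is increasing and $1$-Lipschitz, we get
\[mH(\Phi_\eta(\rho))\geq mNf_\eta\bigl(H(\rho)/N\bigr)-O\bigl((mn)^{3/4}\bigr).\]
Dividing by $m$ and letting $m\to\infty$ proves \eqref{eq:f}.
\end{proof}

\subsection{Thermal states}

The tangent lines of $f_\eta$ turn Theorem~\ref{thm:attenuator} into a contraction bound for relative entropy.

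\begin{corollary}\label{cor:contraction}
For $0<p<1$ and every even state $\rho$,
\[D(\Phi_\eta(\rho)\|\tau_{\eta p})\leq c_\eta(p)\,D(\rho\|\tau_p).\]
The constant is optimal, as the vacuum attains equality.
\end{corollary}

\begin{proof}
Write $c=c_\eta(p)$ and $N=N(\rho)$. Bound $f_\eta$ in \eqref{eq:f} by its tangent line at $h(p)/p$, where its value is $h(\eta p)/p$. This gives
\[H(\Phi_\eta(\rho))\geq cH(\rho)+\frac Np\bigl(h(\eta p)-ch(p)\bigr)=cH(\rho)+N\bigl(\eta h'(\eta p)-ch'(p)\bigr).\]
The equality uses $h(p)=ph'(p)-\log(1-p)$ and $\log(1-\eta p)=c\log(1-p)$. If $N=0$, then $\rho$ is the vacuum and both sides vanish. By the first line of \eqref{eq:D}, the displayed inequality is the stated one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thermal}]
The case $p=0$ is trivial, so let $p>0$. We use the usual factorization of a thermal attenuator. Let $\overline\Phi_\eta$ be the conjugate of $\Phi_\eta$ by the particle--hole unitary, which exchanges creation and annihilation operators and maps each $e_S$ to $\pm e_{[n]\setminus S}$. Thus $\overline\Phi_\eta$ mixes each mode with a full mode. On even states,
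\[\Phi_{\eta,\nu}=\overline\Phi_{\eta_2}\circ\Phi_{\eta_1},\qquad\eta_2=1-(1-\eta)\nu,\quad\eta_1=\eta/\eta_2,\]
because the empty and the full auxiliary mode enter the output through a single combination, which is occupied with probability $\nu$.

The particle--hole unitary preserves evenness and exchanges $\tau_q$ with $\tau_{1-q}$. So Corollary~\ref{cor:contraction} applies to both factors, with constants at most $\eta_1$ and $\eta_2$. Writing $\rho'=\Phi_{\eta,\nu}(\rho)$ and $p'=\eta p+(1-\eta)\nu$, we obtain
\[D(\rho'\|\tau_{p'})\leq\eta D(\rho\|\tau_p).\]
Let $\delta=N(\rho)-np$. Since $nh(p)=H(\rho)\leq nh(N(\rho)/n)$ and $p\leq1/2$, we have $\delta\geq0$. Also $N(\rho')-np'=\eta\delta$, and $D(\rho\|\tau_p)=h'(p)\delta$ by \eqref{eq:D}. Using \eqref{eq:D} once more,
\[H(\rho')-nh(p')=\eta\delta h'(p')-D(\rho'\|\tau_{p'})\geq\eta\delta\bigl(h'(p')-h'(p)\bigr).\]
The right side is nonnegative because $p'\leq p$. For $\rho=\tau_p$ we have $\rho'=\tau_{p'}$, which gives equality.
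\end{proof}

\subsection{The broadcast channel}

For the converse below, it matters that Theorem~\ref{thm:attenuator} keeps track of the particle number as well as the entropy.

\begin{proof}[Proof of Theorem~\ref{thm:broadcast}]
If the sender uses only the states $e_S$ and the receivers measure occupation numbers, each mode becomes a classical degraded broadcast channel with input bit $X$ and output bits $Y_1,Y_2$. Superposition coding \cite{Ber73} achieves all rates with $R_1\leq I(X;Y_1\mid U)$ and $R_2\leq I(U;Y_2)$, for any joint distribution of $(U,X)$. Take $X=UU'$, where $U,U'$ are independent bits with means $\theta,p$. The two mutual informations are then the expressions in the theorem.

For the converse, let $\rho_{ab}$ be the codeword for the first message $a$ and the second message $b$. Put $\bar\rho_b=\EE_a\rho_{ab}$, $\bar\rho=\EE_b\bar\rho_b$ and $N=N(\bar\rho)$. Along a sequence of codes with rates $(R_1,R_2)$ and vanishing error, Fano's inequality and the Holevo bound \cite{Wil17} give
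\begin{align}
nR_1&\leq\EE_bH(\Phi_\eta(\bar\rho_b))-\EE_{a,b}H(\Phi_\eta(\rho_{ab}))+o(n),\label{eq:R1}\\
nR_2&\leq H(\Phi_{1-\eta}(\bar\rho))-\EE_bH(\Phi_{1-\eta}(\bar\rho_b))+o(n).\label{eq:R2}
\end{align}
If $N=0$, all these entropies vanish, so assume $N>0$. By \eqref{eq:f} and $f_\eta\geq h(\eta)$, followed by concavity of entropy,
\[Nh(\eta)\leq\EE_{a,b}H(\Phi_\eta(\rho_{ab}))\leq\EE_bH(\Phi_\eta(\bar\rho_b))\leq H(\Phi_\eta(\bar\rho))\leq nh(\eta N/n).\]
Hence there is $M\in[N,n]$ with $\EE_bH(\Phi_\eta(\bar\rho_b))=Mh(\eta N/M)$.

Put $\zeta=(1-\eta)/\eta\leq1$, so that $\Phi_{1-\eta}=\Phi_\zeta\circ\Phi_\eta$. Apply \eqref{eq:f} with transmissivity $\zeta$ to each $\Phi_\eta(\bar\rho_b)$ other than the vacuum, and use Jensen's inequality with weights proportional to $N(\bar\rho_b)$. We get
\[\EE_bH(\Phi_{1-\eta}(\bar\rho_b))\geq\eta Nf_\zeta\Bigl(\frac{Mh(\eta N/M)}{\eta N}\Bigr)=Mh\bigl((1-\eta)N/M\bigr).\]
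Finally, $H(\Phi_{1-\eta}(\bar\rho))\leq nh((1-\eta)N/n)$. With $\theta=M/n$ and $p=N/M$, the bounds \eqref{eq:R1} and \eqref{eq:R2} now become those of the theorem, up to $o(1)$. Passing to a subsequence along which $(\theta,p)$ converges completes the proof.
\end{proof}

\section{Related problems}\label{sec:open}

Theorem~\ref{thm:KK} is sharp exactly when $t$ is an integer, just like Lov\'asz's bound for set systems. We do not know the exact minimum in between, or whether entanglement helps there.

\begin{question}
For given $n,d,k$ and $H(\rho)$, is the minimum of $H(\rho_k)$ always attained by a state that is diagonal in the basis $(e_S)$?
\end{question}

Our counterexample to $r_j\geq r_{j+1}+1$ has $j>d/2$. For $j\leq d/2$, applying \eqref{eq:pair} to $\rho_{2j}$ gives $r_j\geq r_{2j}+j$, which is what the one-step inequalities would give by telescoping.

\begin{question}
Does every state on $\Lambda^dV$ satisfy $r_j\geq r_{j+1}+1$ for $j\leq d/2$?
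\end{question}

Corollary~\ref{cor:thermal} covers every input entropy for pure loss. With thermal noise, it covers only inputs that have at least the entropy of the environment, since the last step of its proof needs $p'\leq p$.

\begin{question}
Does Corollary~\ref{cor:thermal} remain true for $0\leq p<\nu\leq1/2$?
\end{question}

The case $p=0$, $\nu=1/2$ would show that Gaussian states are optimal among even inputs for the channels of Bravyi \cite{Bra05} with equal attenuation coefficients.

\end{document}
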